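# Optimal Error Bounds for the Time-Dependent Hartree-Fock Equation with Coulomb Interaction and Arbitrary Slater Initial Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the dynamics of $N$ fermions with Coulomb interaction to the Hartree-Fock dynamics, uniformly over all initial Slater determinants with orbitals in $L^2$. For a coupling constant of order $1/N$, the setting of Fröhlich and Knowles, we determine the worst-case error at every fixed time. It is of order $N^{-4/3}$ for the one-particle marginal, $N^{-7/6}$ for the higher marginals, and $N^{-1/6}$ for the wave function itself. Uniform convergence in norm holds exactly for couplings $o(N^{-5/6})$. We also prove that the marginals converge at all times for couplings of order $N^{-2/3}$, again with no assumption on the orbitals.

## 1. Introduction

Consider $N$ spinless fermions in $\mathbb R^3$ with Hamiltonian
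$$H=-\sum_{i=1}^N\Delta_i+\lambda\sum_{i<j}w(x_i-x_j),\qquad w(x)=|x|^{-1},\quad\lambda\in\mathbb R. \tag{1.1}$$
Given orthonormal orbitals $\varphi_1,\dots,\varphi_N\in L^2(\mathbb R^3)$, set $\Psi(t)=e^{-itH}\varphi_1\wedge\dots\wedge\varphi_N$. Hartree-Fock theory approximates $\Psi(t)$ by the Slater determinant $S(t)=\varphi_1(t)\wedge\dots\wedge\varphi_N(t)$, where
$$i\partial_t\varphi_i=-\Delta\varphi_i+\lambda\sum_j(w*|\varphi_j|^2)\varphi_i-\lambda\sum_j\big(w*(\varphi_i\bar\varphi_j)\big)\varphi_j. \tag{1.2}$$

Fröhlich and Knowles [9], extending the work of Bardos, Golse, Gottlieb and Mauser [2] on bounded interactions, justified this approximation for $\lambda=\lambda_0/N$. They showed that the trace distance between the $k$-particle marginals of $\Psi(t)$ and $S(t)$ tends to zero for every $t$, assuming nothing about the orbitals. Their rate is $N^{-1}$ for short times, which they expected to be optimal, and its exponent tends to zero as $t\to\infty$.

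We keep their class of initial data and improve their theorem in two ways. First, we find the optimal rates (Theorem 4.1). They are better than $N^{-1}$ at all times, and the full wave function converges as well. Second, we raise the admissible coupling from $N^{-1}$ to $N^{-2/3}$ (Theorem 4.2). By scaling, this extends the validity of the approximation in the setting of [9] to times of order $N^{2/3}$.

To our knowledge, all previous results for larger couplings restrict the initial data. The coupling $N^{-2/3}$ was studied by Petrat and Pickl [15] for kinetic energies of order $N$. Bach, Breteaux, Petrat, Pickl and Tzaneteas [1] obtained the rate $N^{-1/6}$ for the one-particle marginal as long as $|\lambda|tN^{1/6}K^{1/2}$ is bounded, where $K$ bounds the kinetic energy. Petrat [14] obtained $N^{-1/2}$ for $\lambda=N^{-2/3}$, assuming $\sum_j\|\nabla^4\varphi_j\|^2\le CN$. For those data these rates are better than that of Theorem 4.2, which however allows any kinetic energy, finite or not.

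The semiclassical regime corresponds to $\lambda^2t\sim N^{-1}$. It is treated under commutator assumptions in [3] for regular potentials, in [6] for milder singularities and mixed states, and conditionally in [16] for the Coulomb potential. Dense systems with regular interactions and bounds on the kinetic energy are treated in [11].

We now outline the proofs. In place of an energy bound we use the Strichartz inequality for orthonormal functions of Frank, Lewin, Lieb and Seiringer [8]. For Theorem 4.1 we combine it with the residual estimate for variational approximations [13], the particle-hole representation of [3], and truncated counting weights as in [15, 1]. In the regime of Theorem 4.2 the resulting Gronwall constant is of order $N^{1/6}$, and a different argument is needed. Its steps are:

- (a) Control the number of excitations by the Coulomb energy of the density fluctuation. This is a modulated energy in the sense of Serfaty [17]; see [10] for its use in quantum mechanics.
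- (b) Transport this energy along the free flow. Its derivative then contains only commutators of potentials at different times, which satisfy a dispersive Hilbert-Schmidt bound.
- (c) Let disjoint groups of particles generate the two potentials. One can then condition on both and apply the Pauli principle to the remaining particles. A related conditioning appears in proofs of de Finetti theorems [5].

Sections 2 and 3 contain preparations. The results are stated in Section 4 and proved in Sections 5 and 6.

**Conventions.** We write $\|\cdot\|$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$ for the operator, Hilbert-Schmidt and trace norms, and $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$. Subscripts on operators indicate the particles on which they act, and $f_{ij}=f(x_i-x_j)$. We set $W=w_{12}$, and $\mathsf E$ exchanges two particles. The bracket $\langle\cdot\rangle$ is the expectation in $\Psi$. Constants implied by $\lesssim$ and $\asymp$ never depend on $N$, $\lambda$ or the orbitals.

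## 2. The Hartree-Fock equation

### 2.1 Notation and reductions

Equation (1.2) is globally well posed in $L^2$, and it preserves orthonormality and $H^2$ regularity [4, 19]. By continuous dependence on the data, it suffices to prove our bounds for orbitals in $H^2$. Complex conjugation reverses time, and the dilation $x\mapsto t^{1/2}x$ turns $(\lambda,t)$ into $(\lambda t^{1/2},1)$. In the proofs we therefore work on the time interval $[0,1]$ and put $\mu=|\lambda|N^{5/6}$.

Let $p(t)=\sum_j|\varphi_j(t)\rangle\langle\varphi_j(t)|$, let $q=1-p$, and let $\rho$ be the density of $p$. For a one-particle operator $A$ put
$$\Sigma_A=\lambda\operatorname{Tr}_2\big(W(1-\mathsf E)A_2\big),\qquad\text{so that}\qquad\operatorname{Tr}\Sigma_AB=\operatorname{Tr}\Sigma_BA.$$
Then $\Sigma_p=V-X$, where $V=\lambda w*\rho$ and $X(x;y)=\lambda w(x-y)p(x;y)$. The orbitals evolve with the unitary propagator $U(t)$ of $h=-\Delta+\Sigma_p$.

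For a density $\varrho\ge0$ of mass at most $2N$ define $m[\varrho]=N^{1/6}\|\varrho\|_{5/3}^{5/6}$. The Hölder and Hardy-Littlewood-Sobolev inequalities give
$$\|w*\varrho\|_\infty+\|\varrho\|_{3/2}+\Big(\iint w(x-y)^2\varrho(x)\varrho(y)\Big)^{1/2}\lesssim m[\varrho]. \tag{2.1}$$
Let $\pi$ be a projection of rank at most $2N$ with density $\rho_\pi$. If $A=\pi A\pi$ and $\|A\|\le1$, then $|A(x;y)|^2\le\rho_\pi(x)\rho_\pi(y)$. The Schur test therefore yields
$$\|\Sigma_A\|\lesssim|\lambda|\,m[\rho_\pi]. \tag{2.2}$$

### 2.2 Dispersive estimates

By [8, Theorem 1], the density of $e^{it\Delta}\gamma e^{-it\Delta}$ has $L^{5/3}(\mathbb R\times\mathbb R^3)$-norm at most $C(\operatorname{Tr}|\gamma|^{5/4})^{4/5}$. By the Lorentz-space endpoint estimate of [12], $\|e^{it\Delta}\varphi\|_{L^2_tL^{6,2}_x}\le C\|\varphi\|_2$. Note that $w^2\in L^{3/2,\infty}$. Hence, if $\|B\|\le1$ and $\operatorname{rank}B\le2N$, the density $\varrho_t$ of $e^{it\Delta}BB^*e^{-it\Delta}$ satisfies
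$$\int m[\varrho_t]^2\,dt\lesssim N^{5/3},\qquad\int\|w^2*\varrho_t\|_\infty\,dt\lesssim N. \tag{2.3}$$

**Lemma 2.1.** (i) For every $\lambda$ we have $\int_0^1m[\rho]^2dt\lesssim(1+\mu^2)N^{5/3}$.

(ii) Let $\mu\le\mu_0$. Then $\|U(t)-e^{it\Delta}\|\lesssim\mu$ on $[0,1]$. For every projection $\pi$ of rank at most $2N$, the density $\rho_\pi(t)$ of $U(t)\pi U(t)^*$ satisfies (2.3) on $[0,1]$. The constants depend only on $\mu_0$.

*Proof.* Duhamel's formula reads
$$U(t)\pi=e^{it\Delta}\pi-i\int_0^te^{it\Delta}B(s)\,ds,\qquad B(s)=e^{-is\Delta}\Sigma_p(s)U(s)\pi.$$
The function $\sigma_B(x)=(BB^*)(x;x)^{1/2}$ is subadditive in $B$. Both $\|\sigma\|_{L^{10/3}_{t,x}}$ and $(\int\|w^2*\sigma^2\|_\infty dt)^{1/2}$ are monotone norms of $\sigma$. So, with $Z(T)=\int_0^T\|\Sigma_p\|\,ds$, (2.3) gives
$$\|m[\rho_\pi]\|_{L^2(0,T)}\lesssim N^{5/6}(1+Z)^{5/3},\qquad\int_0^T\|w^2*\rho_\pi\|_\infty\,dt\lesssim N(1+Z)^2.$$
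Taking $\pi=p(0)$ and using (2.2), we find $Z(T)\lesssim\mu T^{1/2}(1+Z(T))^{5/3}$. By continuity, $Z(T)\le1$ for $T\le c\mu^{-2}$. Covering $[0,1]$ by $O(1+\mu^2)$ such intervals proves (i). For $\mu\le\mu_0$, (i) gives $Z(1)\lesssim\mu$, and (ii) follows. ∎

## 3. Second quantization

Let $a_x^*,a_x$ be the fermionic fields. At each time we split
$$a_x=d_x+c_x^*,\qquad d_x=a(q(\cdot\,;x)),\quad c_x=a^*(p(\cdot\,;x)).$$
Both $c_x$ and $d_x$ annihilate $S$, and $\|c_x\|=\rho(x)^{1/2}$. The number of excitations is $\mathcal N=\frac12\int(c_x^*c_x+d_x^*d_x)\,dx$. On the $N$-particle space it equals $\sum_iq_i$. Colons denote normal ordering with respect to $c$ and $d$.

Let $O$ be a normal ordered monomial of degree $r$ in these fields, with square integrable kernel $K$. Then
$$\|O\Phi\|\lesssim\|K\|_{L^2}\|(\mathcal N+1)^{r/2}\Phi\|,\qquad\text{and for }r=2,\quad\|O\Phi\|\lesssim\|K\|_{L^2}\|(\mathcal N+1)^{1/2}\Phi\|. \tag{3.1}$$
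The first bound is the Cauchy-Schwarz inequality, and the second is [3, Lemma 3.1]. By Wick's theorem,
$$H=\sum_ih_i+\mathcal L-\tfrac12\operatorname{Tr}\Sigma_pp,\qquad\mathcal L=\frac\lambda2\iint w(x-y):\!a_x^*a_y^*a_ya_x\!:dx\,dy. \tag{3.2}$$

Let $\Gamma^{(k)}$ and $\tilde\Gamma^{(k)}$ be the $k$-particle marginals of $\Psi$ and $S$, normalized to trace one. The operator $\gamma_k=\frac{N!}{(N-k)!}\Gamma^{(k)}$ has kernel $\langle a^*_{y_1}\cdots a^*_{y_k}a_{x_k}\cdots a_{x_1}\rangle$. Define $\gamma_k^\circ$ by normal ordering this product. We write $\gamma=\gamma_1$, so that $\gamma_1^\circ=\gamma-p$.

**Lemma 3.1.** Let $\Psi$ be a normalized antisymmetric $N$-particle state, and let $N\ge k$.

(i) We have $\|\Gamma^{(k)}-\tilde\Gamma^{(k)}\|_{\rm tr}\lesssim(\langle\mathcal N\rangle/N)^{1/2}$.

(ii) Suppose that $\mu\le\mu_0$ and $\|\mathcal N^j\Psi\|\le C_j\mu$ for all $j\ge1$. Then $\|\gamma_l^\circ\|_{\rm HS}\lesssim\mu$ for each $l\ge1$, and
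$$N\|\Gamma^{(k)}-\tilde\Gamma^{(k)}\|_{\rm tr}\lesssim\|\gamma-p\|_{\rm tr}+\mu.$$

*Proof.* By Wick's theorem, $R=\frac{N!}{(N-k)!}(\Gamma^{(k)}-\tilde\Gamma^{(k)})$ is a sum of boundedly many terms $\pm\gamma_l^\circ\otimes p^{\otimes(k-l)}$ with $1\le l\le k$, multiplied on both sides by permutations. Put $P=p^{\otimes k}$. Then $\operatorname{Tr}(1-P)\Gamma^{(k)}\le k\langle\mathcal N\rangle/N$.

(i) Up to a sign, $p^{\otimes l}\gamma_l^\circ p^{\otimes l}$ is nonnegative, with trace at most $\langle\mathcal N^l\rangle\le N^{l-1}\langle\mathcal N\rangle$. Hence $\|PRP\|_{\rm tr}\lesssim N^{k-1}\langle\mathcal N\rangle$. Moreover,
$$\|\Gamma^{(k)}-P\Gamma^{(k)}P\|_{\rm tr}\le2\big(\operatorname{Tr}(1-P)\Gamma^{(k)}\big)^{1/2}.$$

(ii) Each term in the kernel of $\gamma_l^\circ$ is a scalar product of two vectors, obtained by applying $r$ and $2l-r$ annihilators to $\Psi$. Its $L^2$-norm is $\lesssim\|\mathcal N^{r/2}\Psi\|\,\|\mathcal N^{l-r/2}\Psi\|\lesssim\mu$. Consequently $\|\gamma_l^\circ p^{\otimes l}\|_{\rm tr}\lesssim N^{l/2}\mu$, and
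$$\|R\|_{\rm tr}\le2\|RP\|_{\rm tr}+\operatorname{Tr}(1-P)\gamma_k\lesssim N^{k-1}\|\gamma-p\|_{\rm tr}+\sum_{l=2}^kN^{k-l/2}\mu+N^{k-1}\mu^2.\qquad∎$$

## 4. Main results

Define the worst-case errors
$$\varepsilon_0=\sup\ \min_{\theta\in\mathbb R}\|\Psi(s)-e^{i\theta}S(s)\|,\qquad\varepsilon_k=\sup\|\Gamma^{(k)}(s)-\tilde\Gamma^{(k)}(s)\|_{\rm tr}\quad(k\ge1).$$
The suprema run over $|s|\le t$ and over all orthonormal families $\varphi_1,\dots,\varphi_N\in L^2(\mathbb R^3)$.

**Theorem 4.1.** Fix $\mu_0>0$ and $k\ge2$. If $N\ge k$ and $\mu:=|\lambda|\,t^{1/2}N^{5/6}\le\mu_0$, then
$$\varepsilon_0\asymp\mu,\qquad\varepsilon_1\asymp\frac{\mu^2}N,\qquad\varepsilon_k\asymp\frac\mu N,$$
with constants depending only on $\mu_0$ and $k$.

**Theorem 4.2.** Fix $\Lambda>0$ and $k\ge1$. If $N\ge\max(k,2)$ and $|\lambda|\,t^{1/2}\le\Lambda N^{-2/3}$, then
$$\varepsilon_k\le C(\Lambda,k)\,N^{-1/12}(\log N)^{5/2}.$$

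**Remark 4.3.** In the scaling $\lambda=\lambda_0/N$ of [9], with $\lambda_0\neq0$ fixed, Theorem 4.1 gives for all $t\le N^{1/3}$
$$\varepsilon_0\asymp t^{1/2}N^{-1/6},\qquad\varepsilon_1\asymp t\,N^{-4/3},\qquad\varepsilon_k\asymp t^{1/2}N^{-7/6}.$$

**Remark 4.4.** Since $\varepsilon_0$ increases with $t$, we have $\varepsilon_0\to0$ if and only if $\lambda^2tN^{5/3}\to0$. Theorem 4.2 thus covers a range in which uniform approximation of the wave function is impossible.

**Remark 4.5.** We do not claim that the exponent $1/12$ is optimal. We also do not know whether the marginals converge uniformly in the data when $N^{-4/3}\ll\lambda^2t\lesssim N^{-1}$, that is, up to the semiclassical scale. External potentials are not considered here.

## 5. Proof of Theorem 4.1

Let $t=1$ and $\mu\le\mu_0$. We adjust the phase of $\Psi$ so that, by (3.2),
$$i\partial_t\Psi=\Big(\sum_ih_i+\mathcal L\Big)\Psi,\qquad i\partial_tS=\sum_ih_iS.$$

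### 5.1 The wave function and the number of excitations

Only the term of $\mathcal L$ with four creators acts nontrivially on $S$. So $\|\mathcal LS\|\lesssim|\lambda|m[\rho]$ by (3.1) and (2.1). Duhamel's formula and Lemma 2.1 give
$$\|\Psi(t)-S(t)\|\le\int_0^1\|\mathcal LS\|\,ds\lesssim\mu. \tag{5.1}$$

**Lemma 5.1.** For each $j\ge1$ we have $\|\mathcal N^j\Psi(t)\|\le C_j\mu$ on $[0,1]$.

*Proof.* The part of $\mathcal L$ that raises $\mathcal N$ is $\lambda\int d_x^*c_x^*B_x\,dx$, where
$$B_x=\int w(x-y)\big(\tfrac12d_y^*c_y^*+d_y^*d_y-c_y^*c_y\big)dy.$$
By Cauchy-Schwarz,
$$\Big|\Big\langle\Phi',\int d_x^*c_x^*B_x\Phi\,dx\Big\rangle\Big|\le\|\mathcal N^{1/2}\Phi'\|\Big(\int\rho(x)\|B_x\Phi\|^2dx\Big)^{1/2}.$$
The same bound holds for each of the three terms of $B_x$. The first and third have kernels of norm at most $(w^2*\rho)(x)^{1/2}$, and we apply (3.1) to them. The square of the second is at most $\mathcal N\sum_i(q\,w(x-\cdot)^2q)_i$, whose integral against $\rho(x)$ is at most $\|w^2*\rho\|_\infty\mathcal N^2$.

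Let $\Psi_n$ be the component of $\Psi$ with $\mathcal N=n$. Put $u=|\lambda|m[\rho]$ and $v=|\lambda|\,\|w^2*\rho\|_\infty^{1/2}$. The last two terms of $B_x$ annihilate $S$, so we obtain
$$\begin{aligned}|\langle\Psi_{n+2},\mathcal L\Psi_n\rangle|&\lesssim u\,(n+1)\|\Psi_{n+2}\|\,\|\Psi_n\|,\\|\langle\Psi_{n+1},\mathcal L\Psi_n\rangle|&\lesssim(u+vn^{1/2})\,n\,\|\Psi_{n+1}\|\,\|\Psi_n\|.\end{aligned}$$
Let $M=\lceil N^{2/3}\rceil$ and $f=\min(\mathcal N,M)^l$. The increments of $f$ are $O((n+1)^{l-1})$, and they vanish for $n\ge M$. Therefore
$$\partial_t\langle f\rangle=i\langle[\mathcal L,f]\rangle\lesssim u\langle f\rangle^{1/2}+(u+vM^{1/2})\langle f\rangle.$$
Lemma 2.1 gives $\int_0^1(u+vM^{1/2})\,dt\lesssim\mu$, so $\langle f\rangle\lesssim\mu^2$ by Gronwall's lemma. Since $\mathcal N\le\min(\mathcal N,M)^2$, the choice $l=4j$ proves the claim. ∎

### 5.2 The marginals

By Lemma 3.1(ii), the remaining upper bounds follow from
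$$\|\gamma(t)-p(t)\|_{\rm tr}\lesssim\mu^2. \tag{5.2}$$
The blocks $q\gamma q$ and $p-p\gamma p$ are nonnegative, with trace $\langle\mathcal N\rangle\lesssim\mu^2$. To estimate $p\gamma q$, take $J=q(0)Jp(0)$ with $\|J\|\le1$. Let $\pi$ project onto $\operatorname{ran}p(0)+\operatorname{ran}J$, and evolve both $J$ and $\pi$ with $U(t)$. Then
$$\partial_t\operatorname{Tr}J\gamma=i\lambda\operatorname{Tr}[W,J_1]\gamma_2-i\operatorname{Tr}[\Sigma_p,J]\gamma.$$
We insert $\gamma_2=(p\otimes p+\gamma_1^\circ\otimes p+p\otimes\gamma_1^\circ)(1-\mathsf E)+\gamma_2^\circ$ and use $[J,p]=J$. This gives
$$\partial_t\operatorname{Tr}J\gamma=i\operatorname{Tr}\Sigma_J(\gamma-p)+i\lambda\operatorname{Tr}[W,J_1]\gamma_2^\circ. \tag{5.3}$$
By (2.2), the first term is $\lesssim|\lambda|m[\rho_\pi]\,\|\gamma-p\|_{\rm tr}$.

For the second term it suffices to bound $\operatorname{Tr}WJ_1\gamma_2^\circ$ using only $J=\pi J\pi$, since the same bound then applies to $J^*$. Write
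$$WJ_1=WJ_1p_2+p_2WJ_1q_2+q_2WJ_1q_2.$$
The first two operators have Hilbert-Schmidt norm at most $(\iint w^2\rho_\pi\rho)^{1/2}\lesssim m[\rho_\pi]$, and $\|\gamma_2^\circ\|_{\rm HS}\lesssim\mu$. The third operator contributes
$$\int\big\langle d_y\Psi,:\!d\Gamma(w(\cdot-y)J)\!:d_y\Psi\big\rangle\,dy,$$
where $d\Gamma$ denotes second quantization. By (3.1), this is $\lesssim\|w^2*\rho_\pi\|_\infty^{1/2}\langle\mathcal N^2\rangle$ in absolute value.

By Lemmas 2.1 and 5.1, the time integral of the second term of (5.3) is thus $\lesssim\mu^2+|\lambda|N^{1/2}\mu^2\lesssim\mu^2$. We apply Cauchy-Schwarz in time to the first term and take the supremum over $J$. The result is
$$\|\gamma(t)-p(t)\|_{\rm tr}\lesssim\mu^2+\mu\Big(\int_0^t\|\gamma-p\|_{\rm tr}^2\,ds\Big)^{1/2}.$$
Gronwall's lemma proves (5.2).

### 5.3 The lower bounds

The errors increase with $t$, so we may assume that $\mu$ is smaller than a suitable absolute constant. Choose orthonormal $u_1,\dots,u_N\in C_c^\infty$ with
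$$\sum_j\big(\|xu_j\|_2^2+\|\nabla u_j\|_2^2\big)\lesssim N^{4/3}.$$
For instance, approximate the lowest eigenfunctions of the harmonic oscillator. Let $T$ be translation by a vector $b$, so large that the supports of all $u_i$ and $Tu_j$ are disjoint. Set
$$\varphi_j=\frac{u_j+Tu_j}{\sqrt2},\qquad\varphi_j'=\frac{u_j-Tu_j}{\sqrt2},\qquad J=\sum_j|\varphi_j'\rangle\langle\varphi_j|.$$
Evolve $J$ and $\pi$ as in Section 5.2, and put $B=\sum_iJ_i$ and $\chi=B^2S$. Then $\mathcal N\chi=2\chi$, $\|\chi\|\lesssim N$, and
$$i\partial_t\langle\chi,\Psi\rangle=\langle\chi,\mathcal LS\rangle+\langle\mathcal L\chi,\Psi-S\rangle.$$
We have $a(f)\chi=0$ for $f\perp\operatorname{ran}\pi$. In the normal ordered expression $\mathcal L\chi$ we may therefore replace $W$ by $W\pi_1\pi_2$, and (3.1) gives $\|\mathcal L\chi\|\lesssim|\lambda|m[\rho_\pi]N$. By (5.1), the last term has time integral $O(\mu^2N)$.

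The first term is
$$\langle\chi,\mathcal LS\rangle=\lambda\sum_{i,j}\langle\varphi_i'\otimes\varphi_j',W(1-\mathsf E)\varphi_i\otimes\varphi_j\rangle=\operatorname{Tr}\Sigma_{J^*}J^*,$$
where all functions are evolved with $U(t)$. Replacing $U(t)$ by $e^{it\Delta}$ changes $J$ by $O(\mu N)$ in trace norm. By (2.2), (2.3) and Lemma 2.1, this changes the time integral by $O(\mu^2N)$. These error bounds do not depend on $b$.

Now let $|b|\to\infty$ in the freely evolved expression. A matrix element of $W$ tends to zero unless its four functions all belong to the original family or all to the translated one. The limit is therefore $\frac\lambda2N(N-1)\langle W\rangle_t$, where $\langle\cdot\rangle_t$ is the expectation in $\bigwedge_je^{it\Delta}u_j$. By Jensen's inequality, for $0\le t\le1$,
$$\langle W\rangle_t\ge\langle|x_1-x_2|^2\rangle_t^{-1/2}\gtrsim N^{-1/6}.$$
For large $|b|$ and small $\mu$ we conclude that, at time 1,
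$$|\langle\chi,\Psi\rangle|\ge c\mu N-C\mu^2N\gtrsim\mu N.$$

Since $\chi\perp S$, this gives $\varepsilon_0\gtrsim\mu$. It also gives $\langle\mathcal N\rangle\gtrsim\mu^2$, and hence $\varepsilon_1\gtrsim\mu^2/N$. Finally, $J^2=0$ implies
$$N(N-1)\operatorname{Tr}(J^*\otimes J^*)\big(\Gamma^{(2)}-\tilde\Gamma^{(2)}\big)=\langle B^{*2}\rangle=\langle\chi,\Psi\rangle+\langle\Psi-S,B^{*2}\Psi\rangle.$$
As $B^*S=0$, (3.1) gives $\|B^{*2}\Psi\|\lesssim N\|\mathcal N\Psi\|$, so the last term is $O(\mu^2N)$. Thus $\varepsilon_2\gtrsim\mu/N$. Partial traces contract the trace norm, so $\varepsilon_k\ge\varepsilon_2$. ∎

## 6. Proof of Theorem 4.2

We may assume that $t=1$, $|\lambda|\le\Lambda N^{-2/3}$, and $N$ is large. Put $L=\log N$. By Lemma 3.1(i), it suffices to show that
$$\langle\mathcal N\rangle\lesssim L^5N^{5/6}\quad\text{on }[0,1]. \tag{6.1}$$
Lemma 2.1(i) now gives only
$$\int_0^1m[\rho]^2\,dt\lesssim N^2,\qquad\int_0^1\|\rho\|_{5/3}\,dt\lesssim N. \tag{6.2}$$
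For an operator $A$ we write $A^\tau=e^{-i\tau\Delta}Ae^{i\tau\Delta}$, with the free evolution acting on all particles involved. For a finite signed measure $\nu$ we write $D_g(\nu)=\iint g(x-y)\,d\nu(x)\,d\nu(y)$. We shall use the following elementary fact. If $y\ge0$ and $|y'|\le\alpha y^{1/2}+\alpha'$ on $[0,t]$, then
$$y(t)\lesssim y(0)+\int_0^t\alpha'+\Big(\int_0^t\alpha\Big)^2. \tag{6.3}$$

### 6.1 Commutators and conditioning

Put $\|f\|_*=\|f\|_{\dot H^{1/2}}+N^{-10}\|\nabla f\|_2$ and $\beta(\tau)=\tau^{-1+1/L}$. Note that $\int_0^1\beta=L$. The first lemma is a commutator version of the Hilbert-Schmidt case of [8, Lemma 1].

**Lemma 6.1.** For multiplication operators $f,g$ and $0<\tau\le2$,
$$\|[g,f^\tau]\|_{\rm HS}\lesssim\tau^{-1/2}\|\nabla g\|_2\|\nabla f\|_2,\qquad\|[g,f^\tau]\|_{\rm HS}\lesssim\beta(\tau)\|g\|_*\|f\|_*.$$

*Proof.* We have $x^\tau=x-2i\tau\nabla$, and the Weyl relations give
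$$[e^{i\xi\cdot x},e^{i\zeta\cdot x^\tau}]=-2i\sin(\tau\xi\cdot\zeta)\,e^{i(\xi\cdot x+\zeta\cdot x^\tau)}.$$
By Plancherel's theorem for Weyl operators,
$$\|[g,f^\tau]\|_{\rm HS}^2=c\,\tau^{-3}\iint|\hat g(\xi)|^2|\hat f(\zeta)|^2\sin^2(\tau\xi\cdot\zeta)\,d\xi\,d\zeta.$$
The bound $\sin^2z\le z^2$ gives the first claim, and hence also the estimate $N^{20}\tau^{-1/2}\|g\|_*\|f\|_*$. The bound $\sin^2z\le|z|$ gives the estimate $\tau^{-1}\|g\|_*\|f\|_*$. The geometric mean of these two, with weights $2/L$ and $1-2/L$, gives the second claim. ∎

**Lemma 6.2.** Let $\Psi$ be normalized and antisymmetric, and let $G\subset\{2,\dots,N\}$ with $|G|\le2N/3$. Choose arbitrary times $\tau_j$. The observables $y=(x_j^{\tau_j})_{j\in G}$ commute, and we write $\mathbb E$ for the expectation with respect to their joint distribution in $\Psi$. Let $A=A(y)$ be a one-particle operator depending on $y$. Then

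(i) $N|\langle A_1\rangle|\le3N^{1/2}\,\mathbb E\|A\|_{\rm HS}$;

(ii) $N\langle A_1\rangle\le3\,\mathbb E\operatorname{Tr}A$ if $A\ge0$;

(iii) $|N\langle A_1\rangle-\mathbb E\operatorname{Tr}Ap|\lesssim(|G|+\langle\mathcal N\rangle)^{1/2}\big(\mathbb E\|A\|_{\rm HS}^2\big)^{1/2}$.

*Proof.* Apply $\prod_{j\in G}e^{i\tau_j\Delta_j}$ to $\Psi$ and fix the variables in $G$ at the value $y$. The resulting function is antisymmetric in the other $N-|G|$ variables. After normalization, its one-particle density matrix $\gamma^y$ satisfies $0\le\gamma^y\le1$ and $\operatorname{Tr}\gamma^y=N-|G|$. We have
$$N\langle A_1\rangle=\frac N{N-|G|}\,\mathbb E\operatorname{Tr}A\gamma^y,$$
which gives (i) and (ii). For (iii), note that
$$\|\gamma^y-p\|_{\rm HS}^2\le\operatorname{Tr}\gamma^y+N-2\operatorname{Tr}\gamma^yp=|G|+2\operatorname{Tr}\gamma^yq.$$
Moreover, $\mathbb E\operatorname{Tr}\gamma^yq\le\langle\mathcal N\rangle$ and $\big\|\frac{|G|}{N-|G|}\gamma^y\big\|_{\rm HS}^2\le2|G|$. ∎

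### 6.2 Bounds on the Hartree-Fock solution

Let $\rho_s^\tau$ be the density of $e^{i\tau\Delta}p(s)e^{-i\tau\Delta}$, and let $\rho^{\rm f}(t)=\rho_0^t$ be the free density. From now on $0\le s\le t\le1$ and $\tau=t-s$. The Hartree-Fock equation gives
$$\partial_s\int f\rho_s^\tau=i\operatorname{Tr}[V(s)-X(s),f^\tau]\,p(s). \tag{6.4}$$
By the Sobolev inequality, $\|f^\tau p(s)\|_{\rm HS}^2=\int|f|^2\rho_s^\tau\lesssim m[\rho_s^\tau]\,\|\nabla f\|_2^2$. Hence
$$|\operatorname{Tr}[X,f^\tau]p|\lesssim z(s,t)\|\nabla f\|_2,\qquad z(s,t):=\|X(s)\|_{\rm HS}\,m[\rho_s^\tau]^{1/2}. \tag{6.5}$$

**Lemma 6.3.** We have
$$\int_0^1\|X\|_{\rm HS}\,dt\lesssim N^{1/4},\qquad\Big\|\int_0^tz(s,t)\,ds\Big\|_{L^2(0,1)}\lesssim N^{2/3},$$
$$\int_0^1D_w(\rho-\rho^{\rm f})\,dt\lesssim N^{3/2},\qquad\int_0^1\|\nabla V\|_2^2\,dt\lesssim N^{1/2}.$$

*Proof.* Split the kernel of $X$ at $|x-y|=r$. Young's inequality gives
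$$\|X\|_{\rm HS}\lesssim|\lambda|\big(r^{1/5}\|\rho\|_{5/3}+N^{1/2}/r\big).$$
The choice $r=N^{-5/12}$ and (6.2) prove the first bound. The second follows from Minkowski's inequality, since $\int_s^1m[\rho_s^{t-s}]\,dt\lesssim N^{5/6}$ by (2.3).

Now integrate (6.4), use Lemma 6.1 and (6.5), and take the supremum over $\|\nabla f\|_2\le1$. This gives
$$D_w\big(\rho(t)-\rho^{\rm f}(t)\big)^{1/2}\lesssim\int_0^t\Big(|\lambda|N^{1/2}\tau^{-1/2}D_w(\rho(s))^{1/2}+z(s,t)\Big)ds.$$
Here $|\lambda|N^{1/2}\lesssim N^{-1/6}$ and $\int_0^1D_w(\rho^{\rm f})\lesssim N\int_0^1m[\rho^{\rm f}]\lesssim N^{11/6}$. Take $L^2(0,1)$-norms and absorb the term containing $\rho-\rho^{\rm f}$. This proves the third bound. The fourth follows from $\|\nabla V\|_2^2=4\pi\lambda^2D_w(\rho)$. ∎

### 6.3 Short and long distances

In the spirit of [7], we decompose
$$w=\int_0^\infty g_\kappa\,\frac{d\kappa}\kappa,\qquad g_\kappa(x)=\frac{2\kappa}{\sqrt\pi}\,e^{-\kappa^2|x|^2}\lesssim\min(\kappa,\kappa^{-1}w^2).$$
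Let $w_0$ be the part of this integral over $I_0=[N^{-1/2},N^{1/6}]$. Let $w_1$ be the part over $I_1=[N^{-10},N^{10}]\setminus I_0$, and put $w'=w_0+w_1$.

The Fourier transform of $g_\kappa$ is $c\kappa^{-2}e^{-|\xi|^2/4\kappa^2}$. For $\kappa\le N^{10}$ this gives
$$\|\nabla g_\kappa*\nu\|_2^2+\kappa\|g_\kappa*\nu\|_*^2\lesssim D_{g_\kappa}(\nu), \tag{6.6}$$
$$\|\nabla w_0*\nu\|_2^2+N^{-1/2}\|w_0*\nu\|_*^2+N^{-1/6}\|w_0*\nu\|_\infty^2\lesssim D_{w_0}(\nu). \tag{6.7}$$
In particular, $\|g_\kappa\|_*\lesssim1$ and $\|w_0\|_*+\|w'\|_*\lesssim L$.

We have $0\le w-w_0\lesssim N^{-1/2}+N^{-1/6}w^2$ and $0\le D_{w-w_0}\le D_w$. Write $\rho=\rho^{\rm f}+(\rho-\rho^{\rm f})$, and apply (2.1), (2.3) and Lemma 6.3. We obtain
$$\int_0^1\|\nabla(w-w_0)*\rho\|_2^2\,dt\lesssim\int_0^1D_{w-w_0}(\rho)\,dt\lesssim N^{3/2}. \tag{6.8}$$

**Lemma 6.4.** Let $H'$ be the Hamiltonian (1.1) with $w'$ in place of $w$. Then $\|e^{-itH}-e^{-itH'}\|\lesssim N^{-4}$ for $0\le t\le1$.

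*Proof.* For the free $N$-body evolution, Kato smoothing [18] gives $\int\|We^{is\sum_i\Delta_i}\Phi\|^2ds\lesssim\|\Phi\|^2$. Let $\Phi\in H^2$ be normalized and antisymmetric, and let $\Phi_s$ be its evolution under $H$ or $H'$. By Duhamel's formula and Minkowski's inequality, $Q=\|W\Phi_s\|_{L^2(I)}$ satisfies
$$Q\lesssim1+N^2|I|^{1/2}Q.$$
So $Q\lesssim1$ if $|I|\le cN^{-4}$, and hence $\int_0^1\|W\Phi_s\|^2ds\lesssim N^4$. Since $0\le w-w'\lesssim N^{-10}(1+w^2)$, Duhamel's formula bounds the matrix elements of $e^{-itH}-e^{-itH'}$ by $CN^2N^{-10}N^4$. ∎

It therefore suffices to prove (6.1) for $\Psi(t)=e^{-itH'}S(0)$, which we use from now on. The Hartree-Fock solution is left unchanged.

For a group $G$ of particles, define the rescaled empirical measure
$$\hat\rho_G^\tau=\frac N{|G|}\sum_{j\in G}\delta_{x_j^\tau}.$$
Put $Y_\kappa(s,t)=N^2\langle\Psi(s),(g_\kappa)_{12}^\tau\Psi(s)\rangle$ and $Y_\kappa(t)=Y_\kappa(t,t)$. If $|G|=\lfloor N/3\rfloor$, then in the state $\Psi(s)$
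$$\mathbb ED_{g_\kappa}(\hat\rho_G^\tau)\le Y_\kappa(s,t)+CN\kappa. \tag{6.9}$$

**Lemma 6.5.** For $\kappa\in I_1$ we have $\int_0^1Y_\kappa(t)\,dt\lesssim L^4N^{3/2}$.

*Proof.* For $\kappa\le N^{-1/2}$ this follows from $g_\kappa\lesssim\kappa$. Let $\kappa\ge N^{1/6}$. We have
$$\partial_sY_\kappa(s,t)=i\lambda N^2\big\langle[w'_{12}+2(N-2)w'_{13},(g_\kappa)_{12}^\tau]\big\rangle.$$
In the relative coordinate, $[w'_{12},(g_\kappa)^\tau_{12}]$ is the one-particle commutator $[w',g_\kappa^{2\tau}]$. By Lemma 6.1, its norm is $\lesssim L\beta(\tau)$.

In the three-particle term, symmetry allows us to replace $N(g_\kappa)^\tau_{12}$ by $(g_\kappa*\hat\rho_G^\tau)(x_1^\tau)$, where $1,3\notin G$ and $|G|=\lfloor N/3\rfloor$. We apply Lemma 6.2(i), conditioning on $x_3$ and on $G$. Together with Lemma 6.1, (6.6) and (6.9), this gives
$$|\partial_sY_\kappa|\lesssim|\lambda|L\beta(\tau)\big(N^2+N^{3/2}\kappa^{-1/2}Y_\kappa^{1/2}\big).$$
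Since $\Psi(0)$ is a Slater determinant, $Y_\kappa(0,t)\le2D_{g_\kappa}(\rho^{\rm f}(t))\lesssim\kappa^{-1}m[\rho^{\rm f}(t)]^2$. By (6.3) and (2.3),
$$\int_0^1Y_\kappa(t)\,dt\lesssim\kappa^{-1}N^{5/3}+L^2|\lambda|N^2+L^4\lambda^2N^3\kappa^{-1}\lesssim L^4N^{3/2}.\qquad∎$$

### 6.4 The transported modulated energy

Let $n=\lceil N^{5/6}\rceil$. With expectations taken in $\Psi(s)$, define
$$\mathcal E(s,t)=\frac{N^2}nw_0(0)+N^2\langle(w_0)_{12}^\tau\rangle-2N\langle(w_0*\rho_s^\tau)(x_1^\tau)\rangle+D_{w_0}(\rho_s^\tau).$$
Expanding the square and using $w_0\ge0$, we find
$$\mathbb ED_{w_0}(\hat\rho_G^\tau-\rho_s^\tau)\le\mathcal E(s,t)\qquad\text{for }|G|=n. \tag{6.10}$$
Put $e(t)=\mathcal E(t,t)^{1/2}$.

**Lemma 6.6.** For $0\le T\le1$,
$$\int_0^Te(t)^2\,dt\lesssim L^3N^{4/3}+\int_0^T\|\nabla V\|_2^2\,\langle\mathcal N\rangle\,dt.$$

*Proof.* At $s=0$ the state is a Slater determinant, and its exchange term is nonpositive. Hence
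$$\mathcal E(0,t)\le\frac{N^2}nw_0(0)+\frac{D_{w_0}(\rho^{\rm f}(t))}{N-1}\lesssim N^{4/3}.$$
Fix a group $G$ of size $n$ with $1,3\notin G$, and set $F=w_0*(\hat\rho_G^\tau-\rho_s^\tau)$. By (6.7) and (6.10),
$$\mathbb E\|\nabla F\|_2^2\lesssim\mathcal E,\qquad\mathbb E\|F\|_*^2\lesssim N^{1/2}\mathcal E.$$
Using (6.4), we compute
$$\begin{aligned}\partial_s\mathcal E={}&i\lambda N^2\big\langle[w'_{12}+2(N-2)w'_{13},(w_0)^\tau_{12}]\big\rangle\\&-2i\lambda N(N-1)\big\langle[w'_{13},(w_0*\rho_s^\tau)(x_1^\tau)]\big\rangle-2i\,\mathbb E\operatorname{Tr}[V-X,F^\tau]p.\end{aligned}$$
We drop the two-particle commutator and replace $N-1$ and $N-2$ by $N$. By Lemma 6.1, this costs $O(|\lambda|N^2L^2\beta(\tau))$. By symmetry of $\Psi$,
$$\partial_s\mathcal E=2iN\big\langle[\lambda Nw'_{13},F(x_1^\tau)]\big\rangle-2i\,\mathbb E\operatorname{Tr}[V-X,F^\tau]p+O\big(N^{4/3}L^2\beta(\tau)\big).$$

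Choose groups $G'$ and $G''$ disjoint from $G\cup\{1\}$, of sizes $n$ and $\lfloor N/3\rfloor$. By symmetry again, we may replace $\lambda Nw'_{13}$ by the value at $x_1$ of
$$V+\lambda w_0*\big(\hat\rho_{G'}^0-\rho(s)\big)-\lambda(w-w_0)*\rho(s)+\lambda\int_{I_1}g_\kappa*\hat\rho_{G''}^0\,\frac{d\kappa}\kappa.$$
We estimate the four contributions with Lemmas 6.1 and 6.2.

1. The term $V$ is combined with $\mathbb E\operatorname{Tr}[V,F^\tau]p$. By Lemma 6.2(iii), the difference is
$$\lesssim(n+\langle\mathcal N\rangle)^{1/2}\,\tau^{-1/2}\|\nabla V\|_2\,\mathcal E^{1/2}.$$
2. For the second term we condition on $G\cup G'$. By Lemma 6.2(i), (6.7) and (6.10), it contributes $\lesssim N^{-1/6}\tau^{-1/2}e(s)\,\mathcal E^{1/2}$.
3. By Lemma 6.2(i), the third term contributes $\lesssim N^{-1/6}\tau^{-1/2}\|\nabla(w-w_0)*\rho\|_2\,\mathcal E^{1/2}$.
4. For the fourth term we condition on $G\cup G''$ and use (6.6) and (6.9). We apply the first bound of Lemma 6.1 if $\kappa\le N^{1/2}$, and the second if $\kappa>N^{1/2}$. In both cases the integrand contributes
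$$\lesssim N^{-1/6}\beta(\tau)\big(Y_\kappa(s)+N^{3/2}\big)^{1/2}\mathcal E^{1/2}.$$

The exchange term is $\lesssim z(s,t)\,\mathcal E^{1/2}$ by (6.5).

Now apply (6.3), take the $L^2(0,T)$-norm in $t$, and use Young's convolution inequality. Lemmas 6.3 and 6.5 and (6.8) give
$$\begin{aligned}\|e\|_{L^2(0,T)}\lesssim{}&L^{3/2}N^{2/3}+n^{1/2}N^{1/4}+L^4N^{7/12}\\&+N^{-1/6}\|e\|_{L^2(0,T)}+\big\|\,\|\nabla V\|_2\langle\mathcal N\rangle^{1/2}\big\|_{L^2(0,T)}.\end{aligned}$$
For large $N$, the fourth term on the right is absorbed into the left side. ∎

### 6.5 Conclusion of the proof

We have
$$\partial_t\langle\mathcal N\rangle=-i\lambda N(N-1)\langle[w'_{12},p_1]\rangle+i\operatorname{Tr}[V-X,p]\gamma.$$
We split $w'=w_0+w_1$, and we split the potential in $V$ as $w=w_0+w_1+(w-w')$.

*The terms with $w_0$.* Put $F=w_0*(\hat\rho_G^0-\rho)$, where $|G|=n$ and $1\notin G$. Up to an error $O(|\lambda|Nw_0(0))=O(N^{1/2})$, these terms equal $-i\lambda N\langle[F(x_1),p_1]\rangle$. By Lemma 6.2(ii),
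$$N|\langle[F(x_1),p_1]\rangle|\le2N\|q_1\Psi\|\,\|F(x_1)p_1\Psi\|\lesssim\langle\mathcal N\rangle^{1/2}\Big(\mathbb E\int\rho F^2\Big)^{1/2}.$$
Moreover,
$$\int\rho F^2\lesssim\|\rho^{\rm f}\|_{3/2}\|F\|_6^2+D_w(\rho-\rho^{\rm f})^{1/2}\|F\|_\infty\|\nabla F\|_2.$$
So (6.7) and (6.10) give $\mathbb E\int\rho F^2\lesssim m_0\,e^2$, where
$$m_0=m[\rho^{\rm f}]+N^{1/12}D_w(\rho-\rho^{\rm f})^{1/2}.$$
By (2.3) and Lemma 6.3, $\int_0^1m_0\,dt\lesssim N^{5/6}$.

*The terms with $w_1$.* Let $\rho_\Psi$ be the density of $\gamma$, and put $Z_\kappa=\int\rho_\Psi\,(g_\kappa*\rho)$. Cauchy-Schwarz and Lemma 6.2(ii) give
$$N^2|\langle[(g_\kappa)_{12},p_1]\rangle|\lesssim(Y_\kappa Z_\kappa)^{1/2},\qquad|\operatorname{Tr}[g_\kappa*\rho,p]\gamma|\le2\big(Z_\kappa D_{g_\kappa}(\rho)\big)^{1/2}.$$
By Jensen's inequality and (6.9), $D_{g_\kappa}(\rho_\Psi)\lesssim Y_\kappa+N\kappa$. Also $\kappa D_{g_\kappa}(\rho)\lesssim m[\rho]^2$. Hence
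$$Z_\kappa\le D_{g_\kappa}(\rho)^{1/2}D_{g_\kappa}(\rho_\Psi)^{1/2}\lesssim D_{g_\kappa}(\rho)+Y_\kappa+N^{1/2}m[\rho].$$
We integrate over $t$ and over $\kappa\in I_1$, and use (6.2), (6.8) and Lemma 6.5. These terms contribute $O(|\lambda|L^5N^{3/2})=O(L^5N^{5/6})$.

*The remaining terms.* Since $\|(w-w')*\rho\|_\infty\lesssim N^{-9}+N^{-2}\|\rho\|_{5/3}$, the term with $w-w'$ has time integral $O(1)$. The exchange term is at most $2N^{1/2}\|X\|_{\rm HS}$, whose time integral is $O(N^{3/4})$.

Set $\mathcal A(T)=\sup_{t\le T}\langle\mathcal N\rangle$. We have shown that
$$\mathcal A(T)\lesssim L^5N^{5/6}+|\lambda|N^{5/12}\mathcal A(T)^{1/2}\|e\|_{L^2(0,T)}.$$
Since $\lambda^2N^{5/6}\lesssim N^{-1/2}$, Lemma 6.6 yields
$$\mathcal A(T)\lesssim L^5N^{5/6}+N^{-1/2}\int_0^T\|\nabla V\|_2^2\,\mathcal A(t)\,dt.$$
By Lemma 6.3, $N^{-1/2}\int_0^1\|\nabla V\|_2^2\,dt\lesssim1$. Gronwall's lemma gives (6.1), and Theorem 4.2 follows. ∎
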